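\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Dig}{\operatorname{Dig}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title{The $k$-automatic expansions of the real additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to interdefinability, the expansions of $(\R,<,+)$ by a subset of $[0,1]^d$ that a B\"uchi automaton recognizes in base $k$. No assumption is made on the arity or the topology of the set. There are six such structures, together with one infinite family generated by geometric progressions. The dividing lines are detected by fractal dimension. An expansion is NIP exactly when all its bounded definable sets have integer Hausdorff dimension, and any closed $k$-automatic fractal defines every $k$-automatic set. It also follows that definability of one $k$-automatic set from another is decidable.
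\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

A set $X\subseteq[0,1]^d$ is \emph{$k$-automatic} if some B\"uchi automaton accepts exactly the base-$k$ representations of its points. Block Gorman and Schulz \cite{BGS} computed the Hausdorff dimension $d_H$ and the box-counting dimension $d_B$ of such sets, and used them to draw a dividing line among the structures $(\R,<,+,X)$. Here we determine all of these structures.

Passing from $k$ to a power of $k$ does not change the automatic sets, so we assume throughout that $k\ge2$ is not a perfect power. Write $\calR_0=(\R,<,+,1)$ and $\calR(X_1,\dots,X_n)=(\R,<,+,1,X_1,\dots,X_n)$. Let $\calB_k$ be the expansion of $\calR_0$ by all $k$-automatic sets. We need the following $k$-automatic subsets of $[0,1]$:
\begin{itemize}
\item $P_\ell=\{k^{-\ell n}:n\in\N\}$ for $\ell\geq1$, with $P=P_1$;
\item $D=\Z[1/k]\cap[0,1]$;
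\item $C$, the set of points having a base-$k^2$ representation in which all but finitely many digits are $0$ or $1$.
\end{itemize}

\begin{thmA}
Let $X\subseteq[0,1]^d$ be $k$-automatic. Then $\calR(X)$ is interdefinable with exactly one of the structures below, where $\ell$ ranges over the positive integers:
\[
\begin{array}{ccccccc}
\calR(P_\ell)&\longrightarrow&\calR(D,P)&\longrightarrow&\calR(C,P)&\longrightarrow&\calB_k\\
\uparrow&&\uparrow&&\uparrow\\
\calR_0&\longrightarrow&\calR(D)&\longrightarrow&\calR(C)
\end{array}
\]
The reduct relation is generated by these arrows and by $\calR(P_\ell)\to\calR(P_{\ell'})$ for $\ell\mid\ell'$. All of this holds whether or not parameters are allowed in definitions.
\end{thmA}

The proof rests on two structural results. The first splits a set into a polyhedral part and a part that ignores any finite number of digits. The second shows that sets of the latter kind come in only two strengths.

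\begin{thmB}
Let $G=\Z[1/k]$.
\begin{enumerate}[(i)]
\item If $X$ is $k$-automatic and $\calR(X)$ is a proper reduct of $\calB_k$, then $X$ is a finite union of sets $A\cap Z$, where $A$ is definable in some $\calR(P_\ell)$, and $Z$ is automatic and invariant under a finite-index subgroup of $G^d$.
\item An automatic subset of $(\R/G)^d$ either is a Boolean combination of solution sets of linear equations, or defines every automatic relation on $\R/G$ from the group operation and rational constants.
\end{enumerate}
\end{thmB}

Each horizontal step in Theorem A corresponds to the failure of a property of fractal dimension. The middle step is also where tameness in the sense of Shelah is lost.

\begin{thmC}
Let $X$ be $k$-automatic, and let $Y$ range over the nonempty bounded sets, of any arity, definable with parameters in $\calR(X)$.
\begin{enumerate}[(i)]
\item $d_H(Y)=d_B(Y)$ for all $Y$ if and only if $\calR(X)$ does not define $D$.
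\item $d_H(Y)$ is an integer for all $Y$ if and only if $\calR(X)$ does not define $C$. This is also equivalent to $\calR(X)$ being NIP, and to its being NTP$_2$.
\item $d_H(Y)$ equals the topological dimension of $Y$ for all compact $Y$ if and only if $\calR(X)$ is a proper reduct of $\calB_k$.
\end{enumerate}
\end{thmC}

By (iii), all closed $k$-automatic sets that are fractals in Mandelbrot's sense are definable from one another. Finally, the classification is effective.

\begin{thmD}
Given B\"uchi automata for $k$-automatic sets $X$ and $Y$, one can compute the position of $\calR(X)$ in Theorem A and decide whether $Y$ is definable in $\calR(X)$.
\end{thmD}

\subsection{Background}

The link between automata on infinite words and logic goes back to B\"uchi \cite{B62}. Boigelot, Rassart and Wolper \cite{BRW} carried it over to sets of reals, and Adamczewski and Bell \cite{AB} and Charlier, Leroy and Rigo \cite{CLR} connected it with self-similar sets. Hieronymi and Walsberg \cite{HW} showed that an expansion of $(\R,<,+)$ by a Cantor set interprets the monadic theory of one successor. The dividing line of \cite{BGS} says that $d_H$ and $d_B$ disagree on a unary set definable in $\calR(X)$ exactly when a Cantor set or a somewhere dense and codense set is definable.

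The closest earlier work is that of Bell and Block Gorman \cite{BBG}. They characterized the closed automatic $X\subseteq[0,1]$ that are interdefinable with a geometric progression. They also showed that, when the closure of $X$ has dimension less than $1$, NIP and NTP$_2$ both hold exactly when that dimension is $0$. For subsets of $\N$, Bell, Block Gorman and Schulz \cite{BBGS} proved that a $k$-automatic set which is not eventually periodic generates over $(\N,+)$ either $(\N,+,k^{\N})$ or all $k$-automatic sets. Schulz \cite{S26} studies definability in $(\N,+,k^\N)$ in higher arity. The four middle structures of Theorem A arise from dense and codense sets, which lie outside these dichotomies.

Several ideas below have precedents. Detecting definability through local periods is due to Muchnik \cite{M03}. B\`es and Choffrut \cite{BC} used local translation invariance and singular points to characterize and decide semilinearity of real relations. Lemma \ref{rigid} is in the spirit of Moss\'e's recognizability theorem \cite{Mo}. Filling out all digits by bounded sums appears in \cite{BHS}. Placing a wild structure on the quotient by a dense subgroup, as happens in $\calR(C)$, is the mechanism used by Hieronymi, Nell and Walsberg \cite{HNW}.

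\section{Preliminaries}

\subsection{Automatic sets and definability}

Unless we say otherwise, ``definable'' means definable without parameters, and an equality between structures means interdefinability. Put $G=\Z[1/k]$. For $m\geq1$ the subgroup $mG$ is dense in $\R$ and has finite index in $G$. We regard $\lambda\in\Z^d$ as a linear form.

Let $\Sigma=\{0,\dots,k-1\}^d$. For a finite word $u$ over $\Sigma$, let $[u]\in\Z^d$ be the vector with digits $u$. For an infinite word $w$, let $\nu(w)\in[0,1]^d$ be the point it represents. Thus $\nu(uw)=k^{-|u|}([u]+\nu(w))$. We use the same notation when the base is a power of $k$.

\begin{fact}[\cite{B62,BRW}]\label{brw}
The subsets of $[0,1]^d$ definable in $\calB_k$ are exactly the $k$-automatic sets, and formulas can be translated effectively into automata. Moreover,
\[
\calB_k=\calR\bigl(\{(p,x):p\in P,\ x\in p\Z\cap[0,1]\}\bigr).
\]
\end{fact}

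The displayed relation defines the digits of a point of $[0,1]$, which is what is needed to code runs of automata. We call any bounded set definable in $\calB_k$ \emph{automatic}. A nonempty automatic set contains a rational point, because a nonempty regular $\omega$-language contains an ultimately periodic word.

Suppose $N$ is a power of $k$. An automatic condition on numbers $\sum_i e_iN^{-i}$, with the $e_i$ in a fixed finite set of integers, is an $\omega$-regular condition on the sequences $(e_i)$. To see this, write each sequence as an integer combination of $0$--$1$ sequences.

Let $Q=(-2,3)^d$. The \emph{patterns} of $X\subseteq\R^d$ are the sets
\[
X_{n,a}=(k^nX-a)\cap Q\qquad(n\in\N,\ a\in\Z^d).
\]
A regular $\omega$-language has finitely many left quotients, which gives the following (compare \cite{AB,CLR}).

\begin{fact}\label{patterns}
An automatic set has finitely many patterns, each of them automatic.
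\end{fact}

We also use two standard facts about finite semigroups.

\begin{fact}[\cite{PP}]\label{semigroup}
For every regular $\omega$-language $L$ there is a morphism $\varphi$ from the nonempty finite words onto a finite semigroup such that membership of $w_1w_2\cdots$ in $L$ depends only on the sequence $(\varphi(w_i))_i$. Any two idempotents in the minimal ideal of a finite semigroup have the form $st$ and $ts$.
\end{fact}

\subsection{Cycle languages}

For a state $q$ of a trim B\"uchi automaton, let $L_q$ be the set of nonempty words labeling a path from $q$ to $q$. Apart from the empty word, this is the cycle language of \cite{BGS}.

\begin{defn}
An accept state $q$ \emph{branches for} $\lambda\in\Z^d$ if there are $u,v\in L_q$ of equal length with $\lambda[u]\neq\lambda[v]$.
\end{defn}

\begin{lem}\label{branch}
Let $Y$ be the set of values of the accepted words, and let $q$ be an accept state.
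\begin{enumerate}[(i)]
\item If $q$ does not branch for $\lambda$, then $\lambda$ is constant and rational on $\nu(L_q^\omega)$. Hence it maps $\nu(\Sigma^*L_q^\omega)$ into $\frac1mG$ for some $m\geq1$.
\item If $q$ branches for $\lambda$, then a sum of finitely many copies of $\lambda(\nu(L_q^\omega))$ contains an interval. The same is then true of $\lambda(Y)$, and both sets are uncountable.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $u,v\in L_q$, the words $u^{|v|}$ and $v^{|u|}$ have equal length, so $\lambda\nu(u^\omega)=\lambda\nu(v^\omega)$. The rational points $\nu(u^\omega)$ are dense in $\nu(L_q^\omega)$.

(ii) Let $u,v$ witness the branching, and put $K=k^{|u|}$. The set $\lambda\nu(\{u,v\}^\omega)$ is a translate of a nonzero multiple of $\{\sum_{i\geq1}e_iK^{-i}:e_i\in\{0,1\}\}$. The sum of $K-1$ copies of the last set is $[0,1]$.
\end{proof}

\subsection{Definition of periodic sets}

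\begin{defn}
A set $Z\subseteq\R^d$ is \emph{periodic} if $Z+MG^d=Z$ for some $M\geq1$. It is \emph{linear} if it is a Boolean combination of sets $\{x:\lambda(x)\in r+G\}$ with $\lambda\in\Q^d$ and $r\in\Q$.
\end{defn}

We call a periodic set automatic, or definable, if its intersection with $[0,1]^d$ is so. The same then holds for its intersection with any bounded rational box, and $\calR(Z)$ means $\calR(Z\cap[0,1]^d)$. The sets $D$ and $C$ are the traces on $[0,1]$ of the periodic sets $G$ and $C+G$.

\begin{lem}\label{getD}
If $Z\subseteq\R$ is automatic and periodic, and is neither $\varnothing$ nor $\R$, then $\calR(Z)$ defines $D$.
\end{lem}

\begin{proof}
The group $H=\{t:Z+t=Z\}$ contains some $MG$. It is definable, because the equation $Z+t=Z$ can be tested on $[0,1]$. As a proper subgroup of $\R$, it contains no interval. Lemma \ref{branch}, applied to $H\cap[0,1]$, gives $H\subseteq\frac1mG$ for some $m$. So $mMG\subseteq mH\subseteq G$, and $G$ is a finite union of rational translates of $mH$.
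\end{proof}

\section{The sparse case}

We call $E\subseteq\R$ \emph{sparse} if it is automatic, compact and countable. Results of the following kind for unary sets appear in \cite{BBG}. We include a proof of the version we need.

\begin{lem}\label{sparse}
Let $E$ be sparse.
\begin{enumerate}[(i)]
\item $E$ is covered by finitely many images of powers $P^r$ under rational affine maps. In particular $E\subseteq\frac1mG$ for some $m$, and $E$ has box-counting dimension $0$ if it is nonempty.
\item If $E$ is infinite, then $\calR(E)$ defines $P$.
\item If $R\subseteq E^s$ is automatic, then $\calR(P,R)=\calR(P_\ell)$ for some $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $E\subseteq[0,1]$. Its representations form a closed language, which is accepted by a deterministic automaton with every state accepting. By countability, each strongly connected component contains at most one simple cycle. The language is therefore a finite union of sets $u_0v_1^*u_1\cdots v_r^*u_rv^\omega$. A power of $v_i$ occupying positions $a+1,\dots,b$ contributes $\nu(v_i^\omega)(k^{-a}-k^{-b})$ to the value. Each remaining factor contributes a fixed rational multiple of an element of $P$.

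(ii) The set of accumulation points of $E$ is nonempty, countable and compact, so it has an isolated point. This point is rational by (i). After translating, reflecting and restricting, we obtain a definable set $S=\{a_0>a_1>\cdots\}$ of rationals with $a_i\to0$.

By Fact \ref{patterns}, two of the sets $k^nS\cap(0,1]$ coincide. Hence there are $j,L\geq1$ with $a_{i+j}=k^{-L}a_i$ for all large $i$. Let $j_0$, a divisor of $j$, be the least eventual period of the ratios $a_i/a_{i+1}$. For large $i$, the $j_0$ consecutive ratios starting at $a_i$ determine $i$ modulo $j_0$. So for large $i_0$ the set $\{a_{i_0+nj_0}:n\in\N\}$ is definable. It equals $a_{i_0}\rho^{-\N}$, where $\rho$ is rational and $\rho^{j/j_0}=k^L$. Since $k$ is not a perfect power, $\rho=k^\ell$ for some $\ell$. Finally, $P$ is a union of $\ell$ rational dilates of $P_\ell$.

(iii) Note that $\calR(P_\ell,P_{\ell'})=\calR(P_{\operatorname{lcm}(\ell,\ell')})$. Pulling back along the maps in (i), we may therefore assume $R\subseteq P^s$. View $R$ as a relation on exponents. By pumping the zero letter, there are $T,L\geq1$ such that membership of $(n_1,\dots,n_s)$ in $R$ depends only on the order type of $0,n_1,\dots,n_s$ and on the gaps between consecutive entries, where gaps of size at least $T$ matter only modulo $L$.

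Split the entries into clusters at the gaps of size at least $T$. There are finitely many choices for the order type, the clusters and the gaps within clusters. For each choice, $R$ is given by a set $F\subseteq(\Z/L)^t$ of residues of the first entries of the clusters not containing $0$. Let $\ell_i$ be the least period of $F$ in the $i$th coordinate. For large $n,n'$, we have $n\equiv n'\pmod{\ell_i}$ exactly when placing the $i$th cluster at $n$ or at $n'$ gives the same answer, for every placement of the other clusters compatible with both. So $\ell_i\N$ is definable in $(\N,<,R)$. Conversely, $R$ is definable from the order and these finitely many sets $\ell_i\N$. Let $\ell$ be the least common multiple of all the $\ell_i$.
\end{proof}

\begin{defn}
An \emph{arrangement} is a pair $(\Lambda,E)$. Here $\Lambda\subseteq\Z^d\setminus\{0\}$ is finite and contains the coordinate functions, and $E$ is a sparse set containing the extreme values of each $\lambda\in\Lambda$ on $[0,1]^d$. A \emph{cell} is a nonempty subset of $[0,1]^d$ of the form
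\[
c=\{x\in\R^d:\lambda(x)\in I_\lambda\text{ for all }\lambda\in\Lambda\},
\]
where each $I_\lambda$ is a singleton in $E$ or a component of $\R\setminus E$. A set is \emph{polyhedral} if it is automatic and is a union of cells of some arrangement.
\end{defn}

The cells partition $[0,1]^d$ into countably many rational convex polyhedra. Each cell $c$ is open in its affine hull $\aff(c)$, whose direction is
\[
V_c=\bigcap\{\ker\lambda:\lambda\in\Lambda,\ \lambda(c)\subseteq E\}.
\]

\begin{lem}\label{poly}
Polyhedral sets are closed under Boolean operations and coordinate projections. Let $A$ be an automatic union of cells of $(\Lambda,E)$. If $E$ is finite, then $A$ is definable in $\calR_0$. Otherwise $\calR(E,A)=\calR(P_\ell)$ for some $\ell$.
\end{lem}

\begin{proof}
Two arrangements have a common refinement, which handles Boolean operations. By Fourier--Motzkin elimination, the projection of a cell is defined by comparing forms from a finite set $\Lambda'$ with numbers from a finite union $E'$ of sets $aE+bE$, where $a,b\in\Z$. Neither $\Lambda'$ nor $E'$ depends on the cell, and $E'$ is sparse. This handles projections.

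The case of finite $E$ is clear. In general, $A$ is interdefinable over $\calR(E)$ with the automatic subset of $E^{2|\Lambda|}$ that lists the endpoints of the $I_\lambda$ for the cells in $A$. Now apply Lemma \ref{sparse}(ii) and (iii).
\end{proof}

\section{Local periods and when all automatic sets are definable}

Fix an automatic set $X\subseteq[0,1]^d$. We will show that the points where $X$ fails to be locally periodic either lie on an arrangement or allow us to define the digit predicate.

\subsection{Singular points}

\begin{defn}
Let $U\subseteq\R^d$ be open and convex, and let $V$ be a subspace spanned by rational vectors. We say $X$ is \emph{$V$-periodic on $U$ with modulus $M$} if
\[
x\in X\iff y\in X\qquad\text{whenever }x,y\in U\text{ and }y-x\in M(V\cap G^d).
\]
\end{defn}

If $y-x$ lies in $M(V\cap G^d)$, then so does $(y-x)/k^n$ for every $n$. Hence, to obtain $x\in X\iff y\in X$, it is enough to have $V$-periodicity with modulus $M$ near each point of the segment from $x$ to $y$. We refer to this argument as \emph{subdividing}.

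If $X$ is $V$-periodic and $V'$-periodic on $U$, then it is $(V+V')$-periodic on $U$ for a suitable modulus. Indeed, a rational linear splitting writes each small vector of $V+V'$ as a sum of small vectors of $V$ and $V'$, and we can then subdivide. So for each $x$ there is a largest subspace $W(x)$ such that $X$ is $W(x)$-periodic on a neighborhood of $x$.

\begin{lem}\label{finiteW}
There are only finitely many subspaces $W(x)$, and a single modulus $M$ works near every $x$.
\end{lem}

\begin{proof}
For large $n$ and $a=\lfloor k^nx\rfloor$, the space $W(x)$ is the largest $V$ for which $X$ is $V$-periodic on $k^{-n}(a+Q)$. Since $k^nG=G$, this space and its modulus can be read off the pattern $X_{n,a}$. Apply Fact \ref{patterns}.
\end{proof}

For $\lambda\in\Z^d\setminus\{0\}$, put
\[
S_\lambda=S_\lambda(X)=\{x:W(x)\subseteq\ker\lambda\}.
\]
We have $W(y)\supseteq W(x)$ for $y$ near $x$, so $S_\lambda$ is a closed subset of the closure of $X$. This definition and the next lemma apply equally to any bounded automatic set.

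\begin{lem}\label{sing}
We have $x\notin S_\lambda$ if and only if there is an open box $B\ni x$ for which there are arbitrarily small $t\in\R^d$ satisfying
\[
\lambda(t)\neq0\quad\text{and}\quad\forall z\in B\ (z\in X\iff z+t\in X).\tag{$*$}
\]
In particular, $S_\lambda$ is definable in $\calR(X)$.
\end{lem}

\begin{proof}
The forward direction is immediate. For the converse, shrink $B$ to a rational box. After changing signs of coordinates, the automatic set $\Pi$ of all $t\in[0,1]^d$ satisfying $(*)$ accumulates at $0$. Let an automaton for $\Pi$ have $s$ states, and choose a rational $t\in\Pi$ whose coordinates are less than $k^{-s}$. A representation of $t$ starts with $s$ zero letters. Pumping them gives $\ell\geq1$ with $k^{-\ell n}t\in\Pi$ for all $n$.

Every element of $Gt$ is an integer multiple of some $k^{-\ell n}t$. As $B$ is convex, $X$ is $\R t$-periodic on $B$. Thus $t\in W(x)\setminus\ker\lambda$.
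\end{proof}

\subsection{Recovering the digits}

Let $B_\varepsilon=(-\varepsilon,\varepsilon)^d$. The following family, definable in $\calR(X)$, records how a neighborhood of a singular point can recur:
\[
\Delta_\varepsilon=\{\lambda(y-x):x\in S_\lambda,\ y\in[0,1]^d,\ (X-x)\cap B_\varepsilon=(X-y)\cap B_\varepsilon\}.
\]

\begin{lem}\label{rigid}
There is $m\geq1$ such that $\Delta_\varepsilon\subseteq\frac1mk^{-n}\Z$ whenever $\varepsilon\geq k^{-n}$.
\end{lem}

\begin{proof}
For patterns $Y,Y'$ of $X$, let $F_{Y,Y'}$ be the set of values $\lambda(y-x)$ with
\[
x\in S_\lambda(Y)\cap[0,1]^d,\qquad y\in[0,1]^d,\qquad (Y-x)\cap B_1=(Y'-y)\cap B_1.
\]
Rescaling by $k^n$ shows that $k^n\Delta_\varepsilon\subseteq\Z+\bigcup F_{Y,Y'}$. There are finitely many pairs of patterns, and finite automatic sets consist of rationals. So it suffices to prove that each $F_{Y,Y'}$ is finite.

Otherwise there are pairs $(x_i,y_i)$ as above, converging to some $(x,y)$, for which the vectors $s_i=y_i-x_i$ have distinct values under $\lambda$. For large $i\neq j$ and $z\in x+B_{1/2}$,
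\[
z\in Y\iff z+s_i\in Y'\iff z+s_i-s_j\in Y.
\]
Lemma \ref{sing} gives $x\notin S_\lambda(Y)$. This is impossible, since $S_\lambda(Y)$ is closed and contains every $x_i$.
\end{proof}

\begin{lem}\label{full}
If $\lambda(S_\lambda)$ is uncountable, then $\calR(X)=\calB_k$.
\end{lem}

\begin{proof}
For a word $w$ and a letter $\sigma$, the pattern $X_{|w|+1,[w\sigma]}$ is determined by $X_{|w|,[w]}$ and $\sigma$. So a deterministic automaton can keep track of $X_{|w|,[w]}$. Take its product with a B\"uchi automaton for $S_\lambda$, and trim the result. By Lemma \ref{branch}, some accept state branches for $\lambda$. Let $w$ lead to this state, let $u,v$ witness the branching, and put
\[
K=k^{|u|},\qquad\gamma=k^{-|w|}\lambda([v]-[u]),\qquad\varepsilon_j=k^{-|w|}K^{-j}.
\]

Fix $j$. The points $\nu(wu_1\cdots u_ju^\omega)$ with $u_i\in\{u,v\}$ all lie in $S_\lambda$. Their prefixes $wu_1\cdots u_j$ give the same pattern and their tails agree, so $X$ looks the same within distance $\varepsilon_j$ of each of them. Together with Lemma \ref{rigid}, this gives an $m'$ independent of $j$ such that
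\[
\Bigl\{\sum_{i=1}^je_iK^{-i}:e_i\in\{0,1\}\Bigr\}\subseteq\gamma^{-1}\Delta_\varepsilon\subseteq\frac1{m'}K^{-j}\Z\qquad(\varepsilon_{j+1}<\varepsilon\leq\varepsilon_j).
\]

Let $H_\varepsilon$ be the subgroup of $\R/\Z$ generated by $\gamma^{-1}\Delta_\varepsilon$. It contains $K^{-j}\Z/\Z$ with index at most $m'$, and each element of $K^{-j}\Z/\Z$ is a sum of $K-1$ generators. Hence each element of $H_\varepsilon$ is a sum of at most $K-1+m'$ generators. Identifying $\R/\Z$ with $[0,1)$, the family $(H_\varepsilon)_{0<\varepsilon\leq\varepsilon_1}$ is therefore definable.

The least positive elements of these groups, together with $0$, form an infinite sparse set. So $P$ is definable by Lemma \ref{sparse}(ii). If $K^{j-1}<k^n\leq K^j$, then $k^{-n}\Z/\Z=sH_{\varepsilon_j}$ for some positive integer $s\leq m'K$. Thus for $p\in P\setminus\{1\}$ and $x\in[0,1)$, we have $x\in p\Z$ exactly when $x$ lies in a group $sH_\varepsilon$, with $s\leq m'K$, whose least positive element is $p$. Now apply Fact \ref{brw}.
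\end{proof}

The next theorem and Lemma \ref{poly} give Theorem B(i).

\begin{thm}\label{structure}
Suppose $\calR(X)\neq\calB_k$. There are $M\geq1$ and an arrangement $(\Lambda,E)$, with $E$ definable in $\calR(X)$, such that the automatic periodic sets $Z_c=(X\cap c)+MG^d$ have the following properties:
\begin{enumerate}[(i)]
\item $X\cap c=Z_c\cap c$ for every cell $c$;
\item only finitely many distinct sets $Z_1,\dots,Z_s$ occur as $Z_c$.
\end{enumerate}
Consequently $X=\bigcup_i(A_i\cap Z_i)$, where $A_i=\bigcup\{c:Z_c=Z_i\}$ is polyhedral.
\end{thm}

\begin{proof}
Take $M$ from Lemma \ref{finiteW}. Choose a finite $\Lambda$, containing the coordinate functions, such that each $W(x)$ is an intersection of kernels of members of $\Lambda$. Let $E$ consist of the sets $\lambda(S_\lambda)$ for $\lambda\in\Lambda$ and the required extreme values. By Lemmas \ref{sing} and \ref{full}, $E$ is definable and sparse.

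(i) Let $x\in c$. If $\lambda\in\Lambda$ vanishes on $W(x)$, then $\lambda(x)\in E$, so $\lambda$ vanishes on $V_c$. Hence $V_c\subseteq W(x)$. By subdividing, two points of $c$ that differ by an element of $M(V_c\cap G^d)=V_c\cap MG^d$ are both in $X$ or both outside it. This proves (i).

(ii) Fix $m$ with $E\subseteq\frac1mG$. Take any finite collection of cells, and a point $x_c$ in each. For a common $n$, put $a_c=\lfloor k^nx_c\rfloor$ and $U_c=k^{-n}(a_c+Q)$. Choose $n$ so large that, for each of these cells, $U_c\cap\aff(c)\subseteq c$ and the elements of $E$ defining $\aff(c)$ lie in $\frac1mk^{-n}\Z$.

The affine space $F_c=k^n\aff(c)-a_c$ meets $Q$ and is defined by equations $\lambda(z)=e$ with $\lambda\in\Lambda$ and $e\in\frac1m\Z$. So it belongs to a fixed finite list. Since $M(V_c\cap G^d)$ is dense in $V_c$, part (i) gives
\[
Z_c=(X\cap U_c\cap\aff(c))+MG^d=k^{-n}\bigl(a_c+(X_{n,a_c}\cap F_c)\bigr)+MG^d.
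\]
For our fixed $n$, this set is determined by $F_c$, the pattern $X_{n,a_c}$, and $a_c$ modulo $M$. The number of possibilities is bounded independently of the collection, which proves (ii).

Finally, the condition that the cell $c$ of a point satisfies $Z_c=Z_i$ is expressible in $\calB_k$. So $A_i$ is automatic.
\end{proof}

\section{Cycle languages and the periodic case}

Let $\Gamma=\R/G$. This is a divisible group on which multiplication by $k$ is bijective and multiplication by any nonzero integer has finite kernel. We call $Z\subseteq\Gamma^d$ \emph{automatic} if its preimage in $\R^d$ is automatic. We call it \emph{linear} if it is a Boolean combination of sets $\{x:\lambda(x)=r\}$ with $\lambda\in\Z^d$ and $r\in\Q/G$; its preimage is then linear too.

For automatic $Z$, let $\calG(Z)$ be the structure $(\Gamma,+,Z)$ with constants for $\Q/G$. It is interpreted in the expansion of $\calR(D)$ by the preimage of $Z$, so its definable sets are automatic. We say $\calG(Z)$ is \emph{full} if it defines every automatic subset of every $\Gamma^e$.

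There is no order on $\Gamma$, so the method of Lemma \ref{full} is unavailable. We instead intersect translates of $Z$ to isolate numbers with restricted digits.

\subsection{Sets with restricted digits}

For a power $N$ of $k$ and a bounded set $I$, put
\[
\Dig_N(I)=\Bigl\{\sum_{i\geq1}e_iN^{-i}+G:\ e_i\in I\cap\Z\Bigr\}\subseteq\Gamma.
\]
Suppose $|e_i|\leq N-2$ and $\sum e_iN^{-i}\in G$. For large $i$, the tail $\sum_{j>i}e_jN^{i-j}$ is an integer of absolute value less than $1$, so $e_i=0$ eventually. Hence two digit sequences that differ by at most $N-2$ in each place represent the same element of $\Gamma$ if and only if they eventually agree.

\begin{lem}\label{twodigits}
If $\calG(Z)$ defines $\Dig_N(\{0,M\})$, where $M\geq1$ and $N\geq2M+2$, then $\calG(Z)$ is full.
\end{lem}

\begin{proof}
The map $S\mapsto M\sum_{i\in S}N^{-i}+G$ identifies $\mathcal P(\N)/\mathrm{fin}$ with $B=\Dig_N(\{0,M\})$. The Boolean order is definable, since $x\leq y$ exactly when $y-x\in B$. The shift is multiplication by $N$, and eventually periodic sets are named by constants.

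Let $L$ be a regular language of tuples of $0$--$1$ sequences that is invariant under changing finitely many letters. Fix a B\"uchi automaton for $L$. Then $x\in L$ if and only if there is a sequence of states $(q_i)$ such that:
\begin{itemize}
\item for all large $i$, the automaton can move from $q_i$ to $q_{i+1}$ on $x_i$;
\item for all large $i$, the state $q_i$ is reachable from a start state in exactly $i$ steps;
\item infinitely many $q_i$ are accept states.
\end{itemize}
Indeed, such a sequence yields an accepting run on a finite modification of $x$. The set of times at which a given state is reachable is eventually periodic. So, coding $(q_i)$ by a finite partition in $B$, we see that $L$ is a definable relation on $B$.

Addition maps $B^{N-1}$ onto $\Gamma$. The preimage of an automatic subset of $\Gamma^e$ under the resulting map $B^{(N-1)e}\to\Gamma^e$ is a language of the kind just considered. So every automatic set is definable.
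\end{proof}

It is enough to define digit sets approximately, provided the error does not grow with the base.

\begin{lem}\label{sandwich}
Let $K$ be a power of $k$, and let $0<b\leq c$ be integers. Suppose that for all large $n$ the structure $\calG(Z)$ defines a set $B_n$ with $K^nB_n=B_n$ and
\[
\Dig_{K^n}(\{0,b\})\subseteq B_n\subseteq\Dig_{K^n}([-c,c]).
\]
Then $\calG(Z)$ is full.
\end{lem}

\begin{proof}
Fix a large $n$ with $N=K^n\geq4c^4+2$, and put $B=B_n$. All base-$N$ digits in this proof have absolute value at most $2c^4$, so digit sequences are unique up to finite changes.

We first extract digits along arithmetic progressions. For $j\geq1$, let $H_j$ be the sum of $c$ copies of $B_{jn}-B_{jn}$. Then
\[
b\Dig_{N^j}([-c,c])\subseteq H_j\subseteq\Dig_{N^j}([-2c^2,2c^2]).
\]
If $y\in B$ has digits $e_i$, then $by=\sum_{r=0}^{j-1}N^{-r}y_r$ for unique $y_r\in H_j$, namely $y_r=b\sum_ie_{ij+r}N^{-ij}+G$. So the maps $\pi_{j,r}:y\mapsto y_r$ are definable on $B$.

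Next we find an extreme digit that can be used freely. The sequences over $[-c,c]\cap\Z$ that represent elements of $B$ form a regular language $L$. Since $NB=B$, membership in $L$ is unaffected by adding or deleting a prefix. Take $\varphi$ as in Fact \ref{semigroup}, and $j\geq1$ with $\varphi(0^j)$ idempotent. For a digit $e$, put
\[
\langle e\rangle=0^{2j-1}\,e\,0^j.
\]
Then $\varphi\langle0\rangle$ is a two-sided identity for every $\varphi\langle e\rangle$. Let $B'$ consist of the elements of $B$ represented by sequences $\langle e_1\rangle\langle e_2\rangle\cdots$. It is defined by the equations $\pi_{3j,r}(y)=0$ for $r\neq2j$.

Among the digits that occur infinitely often in some member of $B'$, choose $m$ of largest absolute value. Then $b\leq|m|\leq c$. Apply Ramsey's theorem to such a member. This gives a word $f$, a product of blocks $\langle e\rangle$ including $\langle m\rangle$, with $f^\omega\in L$. Let $J=|f|$. Every infinite concatenation of the words $f$ and $0^J$ lies in $L$: if $f$ occurs infinitely often, then $\varphi$ absorbs the zero blocks, and otherwise the sequence represents $0\in B$.

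Let $r$ be a position of $m$ in $f$, and put $M=b|m|$ and $N'=N^J$. With the sign chosen to be that of $m$, the definable set $Y=\pm\pi_{J,r}(B')$ satisfies
\[
\Dig_{N'}(\{0,M\})\subseteq Y\subseteq\Dig_{N'}([-M,M]).
\]
Let $a$ be the constant whose base-$N'$ digits all equal $M$. Then $Y'=Y\cap(a-Y)$ satisfies
\[
\Dig_{N'}(\{0,M\})\subseteq Y'\subseteq\Dig_{N'}([0,M]).
\]

Let $Y''$ be the sum of $M$ copies of $Y'$. We claim that $y\in Y'$ lies outside $\Dig_{N'}(\{0,M\})$ if and only if there is a nonzero $z\in Y'$ with both $My+z$ and $My-z$ in $Y''$. If $y$ has a digit strictly between $0$ and $M$ at infinitely many positions, let $z$ have digit $M$ at those positions and $0$ elsewhere. The digits of $My\pm z$ are then multiples of $M$ in $[0,M^2]$, so both lie in $Y''$. If instead $y$ has only the digits $0$ and $M$, then $My\pm z\in\Dig_{N'}([0,M^2])$ forces $z=0$. This proves the claim, and Lemma \ref{twodigits} applies.
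\end{proof}

\subsection{Strongly connected components on the torus}

Fix an automatic $Z\subseteq\Gamma^d$ other than $\varnothing$ and $\Gamma^d$. By Fact \ref{patterns} there are finitely many sets $k^nZ$, so $KZ=Z$ for some power $K>1$ of $k$. We now work in base $K$. The regular language $L=\{w:\nu(w)+G^d\in Z\}$ is unaffected by adding or deleting prefixes.

After raising $K$ to a power, we may assume that $L$ and its complement have trim automata in which every accept state lies on cycles of all large lengths. To arrange this, read the input in blocks whose length is divisible by the periods of all strongly connected components. Mark a state as accepting when the last block passed through an accept state, and unmark the states that lie on no cycle.

Let $\T^d=\R^d/\Z^d$. For an accept state $q$ of the automaton for $L$, let $\Omega_q\subseteq\T^d$ be the set of values of all infinite paths inside the strongly connected component of $q$. Put $\Omega=\bigcup_q\Omega_q$. We have:
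\begin{enumerate}[(a)]
\item $\Omega_q$ is compact, and $K\Omega_q=\Omega_q$.
\item If $O\subseteq\Omega_q$ is nonempty and relatively open, then $K^nO=\Omega_q$ for all large $n$. This holds because any two states of the component are joined by paths of all large lengths.
\item If $x+G^d\in Z$, then $K^nx+\Z^d\in\Omega$ for all large $n$.
\item The state $q$ branches for $\lambda$ if and only if $\lambda(\Omega_q)\subseteq\T$ is infinite. This follows from Lemma \ref{branch}, since the sets $K^n\nu(L_q^\omega)$ have dense union in $\Omega_q$.
\end{enumerate}

The next lemma is a form of the zero--one law for regular $\omega$-languages (compare \cite{St}).

\begin{lem}\label{proper}
After possibly replacing $Z$ by its complement, $\Omega\neq\T^d$.
\end{lem}

\begin{proof}
If $\Omega=\T^d$, then some $\Omega_q$ has interior, and so equals $\T^d$ by (a). Then every finite word is a factor of some $f\in L_q$, and $f^\omega\in L$.

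Suppose this happens for both $L$ and its complement, and take $\varphi$ as in Fact \ref{semigroup}. Starting from a word whose image is in the minimal ideal, and passing to powers, we find $f,f'$ whose images are idempotents of that ideal, with $f^\omega\in L$ and $(f')^\omega\notin L$. Choose words $x,y$ with $\varphi(f)=\varphi(xy)$ and $\varphi(f')=\varphi(yx)$. Then $x(yx)^\omega\in L$ but $(yx)^\omega\notin L$, a contradiction.
\end{proof}

Assume from now on that $\Omega\neq\T^d$. Call an accept state \emph{spanning} if it branches for every nonzero $\lambda$.

\begin{lem}\label{translates}
If there is a spanning state, then there are a spanning state $q$ and a nonzero $\lambda\in\Z^d$ that vanishes on
\[
T=\{t\in\T^d:t+\Omega_q\subseteq\Omega\}.
\]
\end{lem}

\begin{proof}
Preorder the accept states by letting $q\preceq p$ if $\Omega_p$ contains a translate of $\Omega_q$. By (d), any state above a spanning state is spanning. So there is a spanning $q$ that is maximal in this preorder.

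Suppose $t+\Omega_q\subseteq\Omega_p$. By maximality there is $t'$ with $t+t'+\Omega_q\subseteq t'+\Omega_p\subseteq\Omega_q$. An isometry of a compact metric space into itself is onto, so in fact $t+\Omega_q=\Omega_p$.

Now let $t\in T$, and let $O_p$ be the interior of $\Omega_q\cap(\Omega_p-t)$ relative to $\Omega_q$. The sets $O_p$ have dense union in $\Omega_q$. If $O_p\neq\varnothing$, then (b) and the previous paragraph give $K^nt+\Omega_q=\Omega_p$ for all large $n$. So all such $p$ have the same set $\Omega_p$. By density $t+\Omega_q\subseteq\Omega_p$, and again equality holds.

It follows that $T$ is a finite union of cosets of the stabilizer of $\Omega_q$. This stabilizer is a proper closed subgroup of $\T^d$, so some nonzero $\lambda$ vanishes on it. Then $\lambda(T)$ is finite. Since $KT\subseteq T$, it consists of torsion points. Replace $\lambda$ by a suitable multiple.
\end{proof}

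\begin{lem}\label{spanning}
If there is a spanning state, then $\calG(Z)$ is full.
\end{lem}

\begin{proof}
Take $q$ and $\lambda$ from Lemma \ref{translates}. Choose $u,v\in L_q$ of a common length $h$ with $\lambda([v]-[u])>0$. Write $\|\cdot\|$ for the distance to the nearest integer. By compactness there is $R\geq1$ such that
\[
\|\lambda(t)\|<\frac1{2K}\quad\text{whenever }t+Y\subseteq\Omega\text{ for some }K^{-R}\text{-dense }Y\subseteq\Omega_q,\tag{$\dagger$}
\]
where density refers to the sup metric. Enlarge $R$ so that any two states of the component of $q$ are joined by paths of every length at least $R$.

For large $n$, put $N=K^n$ and define
\begin{align*}
A_n&=\{\nu((wu)^\omega):w\in L_q,\ |w|=n-h\},\\
\Phi_n&=\{y\in\Gamma^d:y+a\in Z\text{ for all }a\in A_n\},\\
B_n&=K^R\lambda(\Phi_n).
\end{align*}
The set $A_n$ consists of finitely many rational points, so $B_n$ is definable. Also $Na\equiv a\pmod{\Z^d}$ for $a\in A_n$, so $NB_n=B_n$.

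Let $e_i\in\{0,1\}$. Adding $([v]-[u])\sum_ie_iN^{-i}$ to $\nu((wu)^\omega)$ replaces some copies of $u$ by $v$, and the resulting word lies in $L$. Therefore $\Dig_N(\{0,b\})\subseteq B_n$, where $b=K^R\lambda([v]-[u])$.

For the upper bound, let $R\leq p\leq n-h-2R$. The label of any path of length $R$ in the component can be placed after the first $p$ letters of some $w\in L_q$ of length $n-h$. So $K^pA_n$ is $K^{-R}$-dense in $\Omega_q$. Let $y\in\R^d$ represent an element of $\Phi_n$. By (c), for all large $i$ we have $K^pN^iy+K^pA_n\subseteq\Omega$. Then $(\dagger)$ gives
\[
\|K^pN^i\lambda(y)\|<\frac1{2K}\qquad(R\leq p\leq n-h-2R).
\]
If $\|\theta\|<1/(2K)$, then $\|K\theta\|=K\|\theta\|$. So $z=K^R\lambda(y)$ satisfies $\|N^iz\|<K^{h+3R}/(2N)$ for all large $i$.

Let $\theta_i$ be $N^iz$ minus its nearest integer. For large $i$, the integer $e_{i+1}=N\theta_i-\theta_{i+1}$ has absolute value at most $K^{h+3R}$, and
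\[
z\equiv N^{-i}\theta_i=\sum_{j>i}e_jN^{-j}\pmod G.
\]
Hence $B_n\subseteq\Dig_N([-c,c])$ with $c=\max(b,K^{h+3R})$. Neither $b$ nor $c$ depends on $n$, so Lemma \ref{sandwich} applies.
\end{proof}

We can now prove Theorem B(ii).

\begin{thm}\label{germ}
If $Z\subseteq\Gamma^d$ is automatic, then $Z$ is linear or $\calG(Z)$ is full.
\end{thm}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Suppose $\calG(Z)$ is not full and $Z\neq\varnothing,\Gamma^d$. By Lemmas \ref{proper} and \ref{spanning}, we may assume that no accept state is spanning. The group $\frac1mG/G$ is finite for every $m$. So Lemma \ref{branch}(i) shows that $Z$ is covered by finitely many sets $\{x:\lambda(x)=r\}$ with $\lambda\neq0$ and $r\in\Q/G$.

Splitting each of these into finitely many such sets, we may take each $\lambda$ to be primitive. A matrix in $\mathrm{GL}_d(\Z)$ then carries $\{x:\lambda(x)=r\}$ to $\Gamma^{d-1}\times\{r\}$. The corresponding section of $Z$ is definable in $\calG(Z)$, so it is linear by induction. Thus $Z$ is a finite union of linear sets.
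\end{proof}

\begin{cor}\label{periodic}
Let $Z\subseteq\R^d$ be automatic and periodic. Then $\calR(D,Z)$ is $\calR(D)$ or $\calR(C)$. The structure $\calR(C)$ defines every automatic periodic set, and it interprets $\mathcal P(\N)/\mathrm{fin}$.
\end{cor}

\begin{proof}
Every periodic set becomes $G^d$-invariant after a rational dilation. By Lemma \ref{getD}, $\calR(C)$ defines $D$. Linear subsets of $\Gamma$ are finite or cofinite, while $C$ is uncountable and Lebesgue null. So Theorem \ref{germ} shows that $\calR(C)$ defines all automatic periodic sets. The interpretation is the one in Lemma \ref{twodigits}. The first assertion follows by applying Theorem \ref{germ} to $Z$, since linear sets are definable in $\calR(D)$.
\end{proof}

\section{Model-theoretic consequences}

\subsection{The classification}

\begin{thm}\label{list}
If $X\subseteq[0,1]^d$ is automatic, then $\calR(X)$ is one of the structures in Theorem A. If $X$ is closed, then $\calR(X)$ is $\calR_0$, some $\calR(P_\ell)$, or $\calB_k$.
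\end{thm}

\begin{proof}
Suppose $\calR(X)\neq\calB_k$, and apply Theorem \ref{structure}. If $X$ is a union of cells, then $\calR(X)=\calR(E,X)$ is $\calR_0$ or some $\calR(P_\ell)$ by Lemma \ref{poly}. This covers closed $X$, because each $X\cap c$ is empty or dense in $c$.

Otherwise some cell contains a rational point of $X$ and a rational point outside $X$. Parametrize the segment between them by $[0,1]$. The trace of $X$ on this segment is the trace of a periodic set other than $\varnothing$ and $\R$. So $D$ is definable by Lemma \ref{getD}, and hence so is each $Z_i$.

If $E$ is finite, then the $A_i$ are definable in $\calR_0$, and $\calR(X)=\calR(D,Z_1,\dots,Z_s)$. If $E$ is infinite, then $P$ is definable in $\calR(X)$. Moreover
\[
P_\ell=\{p\in P:1-p\in(k^\ell-1)G\},
\]
so $\calR(D,P)$ defines every $P_\ell$, and therefore every $A_i$. In this case $\calR(X)=\calR(D,P,Z_1,\dots,Z_s)$. Corollary \ref{periodic} finishes both cases.
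\end{proof}

To separate the structures on the list, we describe their definable sets. Taking integer and fractional parts interprets $\calR(X_1,\dots,X_n)$ in the disjoint union of $(\Z,<,+)$ and $([0,1],<,+,0,1,X_1,\dots,X_n)$, where addition on $[0,1]$ is a relation. By the Feferman--Vaught theorem for disjoint unions, a definable subset of $[0,1]^d$ can be defined with quantifiers over $[0,1]$. Likewise, a subset of $[0,1]^d$ definable with parameters is a fiber of a definable subset of a larger cube.

\begin{lem}\label{normal}
Every subset of $[0,1]^d$ definable in $\calR(C,P)$ is a finite union of sets $A\cap Z$, with $A$ polyhedral and $Z$ automatic and periodic. Moreover:
\begin{enumerate}[(i)]
\item in $\calR(C)$, each $A$ can be taken definable in $\calR_0$;
\item in $\calR(D,P)$, each $Z$ can be taken linear;
\item in $\calR(P_\ell)$, the set itself is polyhedral.
\end{enumerate}
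\end{lem}

\begin{proof}
Each of these four classes contains the relevant basic relations. Each is closed under Boolean operations, permutations of coordinates, and products with $[0,1]$. It remains to treat the projection $\pi$ that forgets the last coordinate. For (iii) this is Lemma \ref{poly}.

Let $A\subseteq[0,1]^{d+1}$ be an automatic union of cells of $(\Lambda,E)$, with $E$ finite in case (i). Let $Z$ be invariant under $MG^{d+1}$, and let $c\subseteq A$ be a cell. If $V_c$ contains the last coordinate axis, then the nonempty fibers of $c$ are intervals. The nonempty fibers of $Z$ are dense, so $\pi(c\cap Z)=\pi(c)\cap\pi(Z)$.

Otherwise $c$ lies in a hyperplane $\mu(x)+\alpha y=e$, where $(\mu,\alpha)\in\Lambda$, $\alpha\neq0$ and $e\in E$. Then
\[
\pi(c\cap Z)=\pi(c)\cap\{x:(x,(e-\mu(x))/\alpha)\in Z\}.
\]
The last set is automatic and periodic. It depends only on $(\mu,\alpha)$ and on $e$ modulo $\alpha MG$, and these data take finitely many values by Lemma \ref{sparse}(i).

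Grouping the cells accordingly splits $A$ into finitely many polyhedral sets $A'$ with $\pi(A'\cap Z)=\pi(A')\cap Z'$, where $Z'$ is automatic and periodic. Each $\pi(A')$ is polyhedral by Lemma \ref{poly}. If $Z$ is linear, then so is $Z'$. For $Z'=\pi(Z)$ this follows, after a dilation, from quantifier elimination in the divisible abelian group $\Gamma$.
\end{proof}

Taking fibers gives the following description with parameters. Cells are defined as before, although the set $E'$ below need not be automatic.

\begin{cor}\label{params}
Let $Y\subseteq[0,1]^d$ be definable with parameters in $\calR(C,P)$. There are a finite set $\Lambda$ of forms and a finite union $E'$ of real translates of sparse sets such that $Y$ agrees with a periodic set on each cell of $(\Lambda,E')$. In $\calR(C)$, we can take $E'$ finite. In $\calR(D,P)$, the periodic sets are Boolean combinations of conditions $\lambda(x)\in r+G$ with $\lambda\in\Q^d$ and $r\in\R$. In $\calR(P_\ell)$, the set $Y$ is a union of cells.
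\end{cor}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{list} the list is complete, without parameters. The arrows follow from the proof of that theorem, from Corollary \ref{periodic}, and from the fact that $P_\ell$ is a finite union of dilates of $P_{\ell'}$ when $\ell\mid\ell'$. We must show that there are no other reduct relations, even with parameters. Corollary \ref{params} with $d=1$ gives the following for subsets of $[0,1]$.
\begin{itemize}
\item In $\calR(C,P)$, nowhere dense definable sets are countable. So no Cantor set is definable.
\item In $\calR(C)$, nowhere dense definable sets are finite. So $P$ is not definable.
\item In $\calR(D,P)$, each definable set is countable or cocountable on some interval. So $C$ is not definable.
\item In $\calR(P_\ell)$, each definable set contains or avoids an interval. So $D$ is not definable.
\end{itemize}

It remains to compare the structures $\calR(P_\ell)$. Take a proper elementary extension of $\calR(P_\ell)$. Let $\mu$ be its $\Q$-subspace of infinitesimals, and choose a complement of $\mu$ containing $\R$. The linear map that fixes this complement and multiplies $\mu$ by $k^\ell$ preserves the order. It also preserves $P_\ell$, whose nonstandard elements are infinitesimal. So it is an automorphism fixing $\R$. If $P_{\ell'}$ is definable with real parameters, then this automorphism preserves it, which forces $\ell'\mid\ell$.
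\end{proof}

\subsection{Dimensions, tameness and decidability}

\begin{proof}[Proof of Theorem C]
After rescaling, we may restrict to sets $Y\subseteq[0,1]^d$. Suppose first that $Y$ is a nonempty union of cells as in Corollary \ref{params}, and let $e$ be the largest dimension of a cell in $Y$. Then $Y$ has topological dimension at least $e$. It is also covered by finitely many affine images of sets $(E')^j\times[0,1]^e$, and $d_B(E')=0$. So the topological, Hausdorff and box-counting dimensions of $Y$ all equal $e$.

(i) If $D$ is not definable, then $\calR(X)$ is a reduct of some $\calR(P_\ell)$, and every $Y$ is a union of cells. Conversely, $d_H(D)=0$ and $d_B(D)=1$.

(ii) Suppose $C$ is definable. We have $d_H(C)=\log2/\log k^2$, which is not an integer. Also, $\mathcal P(\N)/\mathrm{fin}$ is interpretable by Corollary \ref{periodic}. In this algebra the formula $0\neq x\leq y$ has TP$_2$, as witnessed by countably many independent partitions of $\N$ into infinitely many infinite sets. So $\calR(X)$ is neither NTP$_2$ nor NIP.

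Suppose $C$ is not definable, so that $\calR(X)$ is a reduct of $\calR(D,P)$. By Corollary \ref{params}, each $Y$ is a countable union of sets obtained by removing countably many hyperplanes from a relatively open convex polyhedron. Each such set is empty or has the same Hausdorff dimension as the polyhedron. So $d_H(Y)$ is an integer.

By Lemmas \ref{normal} and \ref{poly}, each definable relation on $[0,1]$ is a Boolean combination of relations definable in some $\calR(P_\ell)$ and conditions $\lambda(x)\in r+G$. The former are NIP by \cite{BBG}; see also \cite{GH}. The latter are NIP because, for any partition of the variables, they have the form $f(x')=g(x'')$ with $f,g$ taking values in $\Gamma$. Thus the structure induced on $[0,1]$ is NIP. Its disjoint union with $(\Z,<,+)$ is NIP and interprets $\calR(X)$. Hence $\calR(X)$ is NIP, and so NTP$_2$.

(iii) If $\calR(X)\neq\calB_k$, then it is a reduct of $\calR(C,P)$. By Corollary \ref{params}, $Y$ is empty or dense in each cell. So a compact $Y$ is a union of cells. Conversely, $\calB_k$ defines Cantor sets of positive Hausdorff dimension.
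\end{proof}

\begin{proof}[Proof of Theorem D]
Each structure in Theorem A is generated by at most two explicit automatic sets; for $\calB_k$, use Fact \ref{brw}. Enumerate these structures together with all parameter-free formulas that might define $X$ from their generators, and their generators from $X$. Each proposal can be checked, since the theory of $\calB_k$ is decidable \cite{B62,BRW}. By Theorem \ref{list} the search terminates, and by Theorem A its outcome is unique. Do the same for $Y$. Then $Y$ is definable in $\calR(X)$ exactly when $\calR(Y)$ lies at or below $\calR(X)$ in the order of Theorem A.
\end{proof}

\end{document}
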